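# Pion couplings of the baryon octet from its masses and magnetic moments in the hard-wall AdS/QCD model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the gauge-invariant $\pi NN$, $\pi\Sigma\Sigma$, $\pi\Xi\Xi$ and $\pi\Sigma\Lambda$ coupling constants in the hard-wall AdS/QCD model, without expanding in the $SU(3)_f$-breaking masses. We prove that the minimal octet action gives the wrong sign of $g_{\pi\Xi\Xi}/g_{\pi NN}$, a vanishing $g_{\pi\Sigma\Lambda}$ and too small a $g_{\pi NN}$. Once the Pauli terms are included, each coupling is fixed by an isovector magnetic moment. For symmetry breaking localized at the wall, we obtain this relation in closed form. Using only masses and magnetic moments as input, the four axial couplings lie within 14% of experiment and lattice QCD. We also show how this agreement depends on the treatment of the magnetic data.

## I. Introduction

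Holographic duality turns strongly coupled gauge dynamics into a classical problem in one more dimension. In the hard-wall AdS/QCD model, hadronic couplings become overlap integrals along this dimension. Chiral symmetry is broken either by a bulk scalar [1, 2] or by infrared boundary conditions [3].

In Ref. [4] nucleons were described by two bulk spinors, and $g_{\pi NN}$ came out at about half of its measured value. Further meson-nucleon couplings were studied in Ref. [5]. In Ref. [6] the deficit persisted when the baryon operator was given an anomalous dimension. In Ref. [7] the model was extended to the octet. There the pion-nucleon vertex was reduced to a derivative coupling, with $g_A\simeq0.33$. In Ref. [8], our starting point, the diagonal pion couplings of the octet were estimated from the Yukawa vertex alone.

A bulk Pauli term was used for the nucleon magnetic moment in Ref. [9]. Its contribution to the pion and axial couplings of the nucleon is known from Refs. [10–12] and was also pointed out in Ref. [7]. In Ref. [13] octet axial couplings were computed in a different holographic framework, with baryons as solitons of the D4/D8 model.

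We add three results to this work:

1. A proof that retuning the minimal hard-wall octet model cannot reproduce the couplings, Eq. (22).
2. A relation between each of the four couplings and a magnetic moment, exact in the $SU(3)_f$-breaking masses, Eq. (24).
3. Its evaluation in closed form, Eqs. (26)–(28).

We work at tree level with $m_u=m_d=0$, in the metric

$$ds^2=\frac{1}{z^2}\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad 0<z\le z_m, \tag{1}$$

with $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$.

Sec. II gives the profile functions and the properties of them that we need. The coupling constants are derived in Sec. III and compared with data and with other models in Sec. IV.

## II. Profile functions in the hard-wall model

### A. Profile function of the pion

The meson action is [1]

$$S=\int d^5x\sqrt g\;\mathrm{Tr}\left[|DX|^2+3|X|^2-\frac{1}{4g_5^2}\left(F_L^2+F_R^2\right)\right]. \tag{2}$$

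We write $A_{L,R}=V\pm A$ and $X=\xi X_0\xi$, where $\xi=e^{i\pi^at^a}$ and $X_0=\frac12\mathrm{diag}(v,v,v_s)$. At quadratic order, the isotriplet fields enter through the gauge-invariant combination $\mathcal A_M=A_M-\partial_M\pi$. With flat indices,

$$S_A=\int d^4x\,dz\left[-\frac{F_{MN}F^{MN}}{4g_5^2z}+\frac{v^2}{2z^3}\mathcal A_M\mathcal A^M\right]+\frac{h}{2g_5^2z_m}\int d^4x\,\mathcal A_\mu\mathcal A^\mu\Big|_{z_m}. \tag{3}$$

The last term, with $h\ge0$, allows for a condensate on the wall. The model of Ref. [1] has $v=\sigma z^3$ and $h=0$. That of Ref. [3] has $v=0$ and $h=\infty$.

The massless pion $\phi(x)$ is the mode

$$\mathcal A_\mu=-\frac{P(z)}{f_\pi}\,\partial_\mu\phi,\qquad \mathcal A_z=0, \tag{4}$$

where

$$\left(\frac{P'}{z}\right)'=\frac{g_5^2v^2}{z^3}P,\qquad P(0)=1,\qquad P'(z_m)=-hP(z_m). \tag{5}$$

The same function is the axial bulk-to-boundary propagator at zero momentum, and $f_\pi^2=-P'/(g_5^2z)|_{z\to0}$ [1]. Multiplying Eq. (5) by $P$ and integrating gives

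$$-\frac{PP'}{z}=\frac{hP(z_m)^2}{z_m}+\int_z^{z_m}dy\left(\frac{P'^2}{y}+\frac{g_5^2v^2P^2}{y^3}\right). \tag{6}$$

The first term is absent for $h=\infty$.

At $z\to0$, Eq. (6) shows that $\phi$ is canonically normalized. For $z<z_m$ its right-hand side is strictly positive, provided $h>0$ or $v\neq0$ near the wall. Hence $0<P<1$ and $P'<0$ on $(0,z_m)$.

For $v=0$ and $h=\infty$ the solution is [3]

$$P=1-\frac{z^2}{z_m^2},\qquad f_\pi^2=\frac{2}{g_5^2z_m^2}. \tag{7}$$

### B. Profile functions of the octet baryons

Following Refs. [4, 7], we take two octets $B_j=z^2\psi_j$ with bulk masses $s_jm$. Here $s_1=1$, $s_2=-1$ and $m=\Delta-2>0$, where $\Delta$ is the dimension of the baryon operator. In the gauge $\xi=1$ the Lagrangian, including $\sqrt g$, is

$$L_0=\sum_j\mathrm{Tr}\,\bar\psi_j\left(i\Gamma^MD_M-\frac{s_jm}{z}\right)\psi_j-\sum_Bw_B(z)\left(\bar\psi_1^B\psi_2^B+\mathrm{h.c.}\right). \tag{8}$$

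We use $\Gamma^M=(\gamma^\mu,i\gamma_5)$, $\gamma_5\Psi_L=-\Psi_L$ and $D_M\psi_{1,2}=\partial_M\psi_{1,2}-i[(A_{L,R})_M,\psi_{1,2}]$.

The Yukawa functions $w_B$, with $B=N,\Lambda,\Sigma,\Xi$, carry the $SU(3)_f$ breaking. In Ref. [7] they have the form $w_B=\alpha_B+\beta_Bz^2$ with nonnegative coefficients.

We also allow a wall term $-\rho_B(\bar\psi^B_{1L}\psi^B_{2R}+\mathrm{h.c.})$. As usual for fermions on an interval [14], it modifies the boundary conditions, here to $\psi_{1R}=\rho_B\psi_{2R}$ and $\psi_{2L}=-\rho_B\psi_{1L}$. Refs. [4, 7] correspond to $\rho_B=0$.

A positive-parity baryon $\Psi(x)$ of mass $M$ is embedded as

$$\psi_1=a(z)\Psi_L+b(z)\Psi_R,\qquad \psi_2=a(z)\Psi_R-b(z)\Psi_L, \tag{9}$$

with $\int_0^{z_m}(a^2+b^2)\,dz=1$. Eq. (8) then gives

$$a'-\frac mz a=-(M+w)b,\qquad b'+\frac mz b=(M-w)a,\qquad b(z_m)=\rho\,a(z_m). \tag{10}$$

We take the regular solution, for which $a\propto z^m$ is positive near $z=0$.

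Let us determine the signs of the ground-state profiles. Assume that $w$ is continuous, nonnegative and nondecreasing, that $\rho\ge0$, and that $w$ and $\rho$ do not both vanish identically. Define a continuous angle by $\tan\theta=b/a$ and $\theta(0)=0$. The differential equations in (10) imply $(a\,\partial_Mb-b\,\partial_Ma)'=a^2+b^2$ and

$$\theta'=M-w\cos2\theta-\frac mz\sin2\theta,\qquad \frac{\partial\theta(z)}{\partial M}=\frac{\int_0^z(a^2+b^2)\,dy}{a(z)^2+b(z)^2}>0. \tag{11}$$

At $M=0$ we have $(z^{-m}a)'=-wz^{-m}b$ and $(z^mb)'=-wz^ma$. These preserve $a>0$ and $b\le0$, so $-\pi/2<\theta(z_m)<\arctan\rho$. Since $\theta(z_m)$ increases with $M$, the lowest positive eigenvalue has $\theta(z_m)=\arctan\rho$.

For $M>0$, we have $\theta'=M+w>0$ wherever $\cos\theta=0$. The angle therefore cannot descend to $-\pi/2$, and it could not come back after reaching $\pi/2$. Thus $a>0$ in the ground state.

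Finally, $(z^mb)'=(M-w)z^ma$ changes sign at most once, from positive to negative. The function $z^mb$ vanishes at $z=0$ and is nonnegative at the wall. We conclude that **the ground state has $a>0$ and $b\ge0$ on $(0,z_m]$.**

If the Yukawa coupling sits entirely on the wall, so that $w=0$, Eq. (10) is solved by Bessel functions. With $x=z/z_m$ and $\lambda=Mz_m$,

$$a=\sqrt{\frac{x}{z_mZ}}\,J_{m-\frac12}(\lambda x),\qquad b=\sqrt{\frac{x}{z_mZ}}\,J_{m+\frac12}(\lambda x),\qquad \rho=\frac{J_{m+\frac12}(\lambda)}{J_{m-\frac12}(\lambda)}. \tag{12}$$

The constant $Z$ is found below. For $m=5/2$ these are the $J_2$ and $J_3$ profiles used in Ref. [8], where they were obtained by neglecting the bulk Yukawa term. With the wall coupling they are exact, and the physical mass $M_B$ fixes $\rho_B$.

## III. π meson-octet baryon coupling constants

### A. The complete vertex

For an octet, the Pauli term has two flavor structures:

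$$L_P=z\sum_js_j\,\mathrm{Tr}\,\bar\psi_j\Sigma^{MN}\Big(k_F[F_{jMN},\psi_j]+k_D\{F_{jMN},\psi_j\}\Big). \tag{13}$$

Here $F_{1,2}=F_{L,R}$ and $\Sigma^{MN}=\frac i2[\Gamma^M,\Gamma^N]$, so that

$$\Sigma^{MN}F_{MN}=\sigma^{\mu\nu}F_{\mu\nu}+2\gamma^\mu\gamma_5F_{z\mu}.$$

Our baryon action is $L_0+L_P$. We call the case $k_F=k_D=0$ the minimal model.

Consider an incoming baryon $(a,b,M)$ and an outgoing baryon $(\tilde a,\tilde b,\tilde M)$. Put $\bar M=(M+\tilde M)/2$ and

$$u=a\tilde a+b\tilde b,\qquad d=a\tilde a-b\tilde b,\qquad t=\tfrac12(a\tilde b+b\tilde a). \tag{14}$$

Substituting Eq. (9) gives

$$\begin{aligned}
\bar\psi_1\gamma^\mu\psi_1+\bar\psi_2\gamma^\mu\psi_2&=u\,\bar\Psi\gamma^\mu\Psi,\\
\bar\psi_1\gamma^\mu\psi_1-\bar\psi_2\gamma^\mu\psi_2&=-d\,\bar\Psi\gamma^\mu\gamma_5\Psi,\\
\bar\psi_1\gamma^\mu\gamma_5\psi_1+\bar\psi_2\gamma^\mu\gamma_5\psi_2&=u\,\bar\Psi\gamma^\mu\gamma_5\Psi,\\
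\bar\psi_1\sigma^{\mu\nu}\psi_1-\bar\psi_2\sigma^{\mu\nu}\psi_2&=2t\,\bar\Psi\sigma^{\mu\nu}\Psi.
\end{aligned} \tag{15}$$

We will need three overlap integrals:

$$G=\int_0^{z_m}P\,d\;dz,\qquad H=-\int_0^{z_m}zP'u\,dz,\qquad T=\int_0^{z_m}z\,t\,dz. \tag{16}$$

In the gauge $\xi=1$ the Yukawa terms contain no pion. The whole vertex therefore follows from inserting $A_L=-A_R=\mathcal A\,t^3$, with $\mathcal A$ from Eq. (4), into Eqs. (8) and (13).

The commutator with $t^3$ gives $I_3$. The anticommutator gives $I_3$ for $N$, $-I_3$ for $\Xi$, $1/\sqrt3$ for $\Sigma^0\to\Lambda$, and zero otherwise. Hence

$$L_{\pi^0}=\frac{\partial_\mu\phi^3}{f_\pi}\left[\sum_{B=N,\Sigma,\Xi}g_B\,\bar\Psi_B\gamma^\mu\gamma_5I_3\Psi_B+g_{\Sigma\Lambda}\left(\bar\Psi_\Lambda\gamma^\mu\gamma_5\Psi_{\Sigma^0}+\mathrm{h.c.}\right)\right], \tag{17}$$

where

$$\begin{aligned}
g_N&=G_N+2(k_F+k_D)H_N, & g_\Sigma&=G_\Sigma+2k_FH_\Sigma,\\
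g_\Xi&=G_\Xi+2(k_F-k_D)H_\Xi, & g_{\Sigma\Lambda}&=\tfrac{2}{\sqrt3}k_DH_{\Sigma\Lambda}.
\end{aligned} \tag{18}$$

A constant axial source has the same profile $P$. These numbers are therefore also the axial charges, and $g_N=g_A$.

On shell, Eq. (17) is equivalent to pseudoscalar vertices $-ig_\pi\phi^3\bar\Psi\gamma_5\Psi$. For $pp$, $\Sigma^+\Sigma^+$, $\Xi^0\Xi^0$ and $\Sigma^0\Lambda$ we obtain the Goldberger–Treiman relations

$$g_{\pi NN}=\frac{M_Ng_N}{f_\pi},\quad g_{\pi\Sigma\Sigma}=\frac{2M_\Sigma g_\Sigma}{f_\pi},\quad g_{\pi\Xi\Xi}=\frac{M_\Xi g_\Xi}{f_\pi},\quad g_{\pi\Sigma\Lambda}=\frac{(M_\Sigma+M_\Lambda)g_{\Sigma\Lambda}}{f_\pi}. \tag{19}$$

Isospin fixes all other charge channels. In particular, the $\pi^0\Lambda\Lambda$ and $\pi^0\Sigma^0\Sigma^0$ vertices vanish identically. The nonzero $\Sigma^0\Sigma^0$ entry of Ref. [8] is thus excluded by isospin.

To compare with the formula of Ref. [8], choose instead the gauge $\pi=\chi(z)\phi/f_\pi$. In it, $A_z=\chi'\phi/f_\pi$ and $A_\mu=(\chi-P)\partial_\mu\phi/f_\pi$. For a diagonal vertex, Eq. (10) gives $t'=Md-wu$. Hence, for every $\chi$,

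$$MG=\left[\int_0^{z_m}\chi wu\,dz+\chi t\big|_{z_m}\right]-\int_0^{z_m}\chi't\,dz+M\int_0^{z_m}(P-\chi)\,d\;dz. \tag{20}$$

The three terms come from the Yukawa, $A_z$ and $A_\mu$ vertices. Up to sign and normalization, Ref. [8] keeps only the first integral. That integral depends on the arbitrary function $\chi$, whereas the sum does not.

### B. Constraints on the minimal model

In the minimal model, $g_B=G_B$ for the diagonal couplings. Since $|d|\le u$ and $0<P<1$, we have $|G_B|<1$. Setting $\chi=P$ in Eq. (20) gives

$$MG=Pt\big|_{z_m}+\int_0^{z_m}(-P')\,t\,dz+\int_0^{z_m}Pwu\,dz. \tag{21}$$

By Sec. II, every term is nonnegative in the ground state. The last term is positive if $w\not\equiv0$. Otherwise $\rho>0$, and the second term is positive. Thus $0<G_B<1$, and

$$\boxed{\;0<g_{\pi NN}<\frac{M_N}{f_\pi},\qquad \frac{g_{\pi\Xi\Xi}}{g_{\pi NN}}>0,\qquad g_{\pi\Sigma\Lambda}=0.\;} \tag{22}$$

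This holds for every $z_m$, $g_5$, condensate profile and $\Delta>2$, and for all Yukawa terms obeying the assumptions of Sec. II B. The upper bound is the familiar restriction on chiral multiplets that contain only isospin $1/2$ [15].

All three statements conflict with the data:

- The measured $g_{\pi NN}\simeq13.1$ exceeds $M_N/f_\pi\simeq10.2$.
- Lattice QCD gives $g_\Xi/g_N<0$ [16].
- The decay $\Sigma^-\to\Lambda e\bar\nu$ has a large axial amplitude [17].

An anomalous dimension, proposed as a remedy for the small $g_{\pi NN}$ in Ref. [4], therefore cannot be sufficient.

### C. Relation to the magnetic moments

A real photon has a $z$-independent profile and couples to $Q=\mathrm{diag}(\frac23,-\frac13,-\frac13)$. By Eq. (15), the Pauli term produces the vertex

$$2T(Q_ik_F+\delta_ik_D)\,\bar\Psi\sigma^{\mu\nu}\Psi F_{\mu\nu}.$$

The anticommutator gives $\delta_i=\frac13$ for $p,\Sigma^\pm,\Xi^-$, $\delta_i=-\frac23$ for $n,\Xi^0$, $\delta_i=-\frac13$ for $\Lambda$, and $\delta_i=1/\sqrt3$ for $\Sigma^0\to\Lambda$. An anomalous moment $\kappa$ corresponds to the coefficient $\kappa/4\bar M$. In nuclear magnetons, therefore,

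$$\mu_i=\frac{m_p}{\bar M_i}\left[Q_i+8\bar M_iT_i\,(Q_ik_F+\delta_ik_D)\right]. \tag{23}$$

Let $\kappa_B$ be the coefficient of $I_3$ in the anomalous moment of multiplet $B$, and let $\kappa_{\Sigma\Lambda}$ be the transition moment. Both are in units of $e/2\bar M$. They contain the same combinations of $k_F$ and $k_D$ as Eq. (18). Eliminating these combinations, we obtain

$$\boxed{\;g_B=G_B+\frac{H_B}{4M_BT_B}\,\kappa_B\quad(B=N,\Sigma,\Xi),\qquad g_{\Sigma\Lambda}=\frac{H_{\Sigma\Lambda}}{4\bar MT_{\Sigma\Lambda}}\,\kappa_{\Sigma\Lambda}.\;} \tag{24}$$

No expansion in $w_B$ or $\rho_B$ has been made. Eq. (24) also survives if $SU(3)_f$ breaking turns the four Pauli coefficients into independent constants.

By Sec. II, $H>0$ and $T>0$, except in the degenerate case $b\equiv0$ (constant $w$ and $\rho=0$), which we exclude. The magnetic contribution thus always has the sign of $\kappa$. The measured values are

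$$\kappa_N=3.71,\qquad\kappa_\Sigma=1.30,\qquad\kappa_\Xi=-1.84,\qquad|\kappa_{\Sigma\Lambda}|=1.98.$$

They raise $g_N$, lower $g_\Xi$ and generate $g_{\Sigma\Lambda}$. Each failure in Eq. (22) is corrected in the required direction, for every background considered here.

### D. Closed form

We now place all symmetry breaking on the wall, so that Eqs. (7) and (12) apply, and set $z_m=1$. Define

$$\bar\lambda=\tfrac12(\lambda+\tilde\lambda),\qquad \epsilon=\tfrac12(\lambda-\tilde\lambda),\qquad e=\tfrac12(a\tilde b-b\tilde a).$$

Eq. (10) gives the closed system

$$u'=\frac{2m}{x}d+4\epsilon e,\qquad d'=\frac{2m}{x}u-4\bar\lambda t,\qquad t'=\bar\lambda d,\qquad e'=-\epsilon u. \tag{25}$$

Let $U=\int_0^1u\,dx$ and $W=\int_0^1(1-x^2)^2u\,dx$. The third equation gives $\int_0^1d\;dx=t(1)/\bar\lambda$. We next integrate four total derivatives over $[0,1]$:

$$\begin{aligned}
[xd]':&\quad d(1)=t(1)/\bar\lambda+2mU-4\bar\lambda T,\\
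[(1-x^2)t]':&\quad 0=\bar\lambda G-2T,\\
[x(1-x^2)u]':&\quad 0=U-\tfrac32H+2mG+4\epsilon\textstyle\int_0^1x(1-x^2)e\,dx,\\
[(1-x^2)^2e]':&\quad 0=4\textstyle\int_0^1x(1-x^2)e\,dx+\epsilon W.
\end{aligned}$$

Solving for the overlaps,

$$G=\frac{2mU+t(1)/\bar\lambda-d(1)}{2\bar\lambda^2},\qquad T=\frac{\bar\lambda G}{2},\qquad H=\frac23\left(U+2mG-\epsilon^2W\right). \tag{26}$$

For the $\Sigma\Lambda$ transition, the last equation in (25) gives $U=-e(1)/\epsilon$. The Cauchy–Schwarz inequality gives $|W|\le1$. For the parameters used below $\epsilon^2<0.017$, so dropping $W$ changes $g_{\Sigma\Lambda}$ by less than 1%.

For a diagonal coupling, $\epsilon=0$ and $U=1$. Integrating $(xu)'=u+2md$ fixes the normalization $Z$. With $J_\pm=J_{m\pm1/2}(\lambda)$,

$$Z=J_-^2+J_+^2-\frac{2m}{\lambda}J_-J_+,\qquad G(\lambda)=\frac{1}{2\lambda^2}\left[2m+\frac{J_+^2-J_-^2+J_-J_+/\lambda}{Z}\right]. \tag{27}$$

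Eq. (24) then takes the final form

$$\boxed{\;g_B=G(\lambda_B)+\kappa_B\,\frac{1+2m\,G(\lambda_B)}{3\lambda_B^2\,G(\lambda_B)},\qquad \lambda_B=M_Bz_m.\;} \tag{28}$$

The Yukawa couplings, the Pauli couplings and $g_5$ have all dropped out.

## IV. Numerical Results

We use the wall-localized model with the canonical value $m=5/2$. The masses are $M_N=938.9$, $M_\Lambda=1115.7$, $M_\Sigma=1193.2$ and $M_\Xi=1318.3$ MeV. We consider two values of the cutoff:

- **Set I:** $z_m^{-1}=323$ MeV, fixed by the $\rho$ meson mass [1]. No axial or pion-baryon datum is used.
- **Set II:** $z_m^{-1}=300$ MeV, chosen to reproduce $g_A$.

The numbers were evaluated by hand from tabulated Bessel functions. Table 1 lists the intermediate values.

**Table 1.** Overlap integrals from Eqs. (26) and (27). Each entry is Set I / Set II.

| | $\bar\lambda$ | $J_2(\lambda)$ | $J_3(\lambda)$ | $G$ | $H$ |
|---|---|---|---|---|---|
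| $N$ | 2.907 / 3.130 | 0.4835 / 0.4857 | 0.2923 / 0.3315 | 0.2184 / 0.2122 | 1.395 / 1.374 |
| $\Lambda$ | 3.454 / 3.719 | 0.4641 / 0.4249 | 0.3808 / 0.4110 | 0.2018 / 0.1919 | – |
| $\Sigma$ | 3.694 / 3.977 | 0.4294 / 0.3697 | 0.4087 / 0.4292 | 0.1929 / 0.1808 | 1.310 / 1.269 |
| $\Xi$ | 4.081 / 4.394 | 0.3432 / 0.2519 | 0.4329 / 0.4304 | 0.1759 / 0.1597 | 1.253 / 1.199 |
| $\Sigma\Lambda$ | 3.574 / 3.848 | – | – | 0.1974 / 0.1864 | 1.323 / 1.286 |

We fix $k_F$ and $k_D$ by an unweighted least-squares fit of Eq. (23), in which now $8\bar MT=4\bar\lambda^2G$, to the eight measured moments [18]:

$$\begin{gathered}
\mu_p=2.793,\quad\mu_n=-1.913,\quad\mu_\Lambda=-0.613,\quad\mu_{\Sigma^+}=2.458,\\
\mu_{\Sigma^-}=-1.160,\quad\mu_{\Xi^0}=-1.250,\quad\mu_{\Xi^-}=-0.651,\quad\mu_{\Sigma\Lambda}=1.61.
\end{gathered}$$

Only the modulus of $\mu_{\Sigma\Lambda}$ is measured, and we take its sign from $SU(3)_f$. For Set I the normal equations are

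$$261.1\,k_F-5.06\,k_D=29.65,\qquad -5.06\,k_F+113.8\,k_D=33.79.$$

They give $(k_F,k_D)=(0.1194,\,0.3023)$. For Set II the result is $(0.1088,\,0.2774)$. The r.m.s. residuals of the moments are 0.27 and 0.25 nuclear magnetons. Eq. (18) then gives Table 2.

**Table 2.** Axial couplings. The reference value of $g_{\Sigma\Lambda}$ is $g_1(\Sigma^-\to\Lambda)/\sqrt2$.

| Model | $g_N$ | $g_\Sigma$ | $g_\Xi$ | $g_{\Sigma\Lambda}$ |
|---|---|---|---|---|
| **Set I** | 1.39 | 0.506 | −0.282 | 0.46 |
| **Set II** | 1.27 (input) | 0.457 | −0.245 | 0.41 |
| Set I, $k_{F,D}$ from $\mu_p,\mu_n$ only | 1.62 | 0.49 | −0.51 | 0.59 |
| Set I, Eq. (24) with measured $\kappa$ | 1.62 | 0.52 | −0.22 | 0.52 |
| Minimal hard wall, Ref. [7] and Eq. (22) | 0.33 | $>0$ | $>0$ | 0 |
| D4/D8 soliton, $SU(3)_f$ limit [13] | 1.148 | 0.410 | −0.328 | 0.426 |
| Experiment or lattice | 1.275 [18] | 0.446(9) [16] | −0.270(5) [16] | 0.416(11) [17] |

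Table 3 follows from Eq. (19) with $f_\pi=92.4$ MeV. By Eq. (7), this value requires $g_5=4.9$ in Set I and $g_5=4.6$ in Set II, in place of the ultraviolet matching value $2\pi$. Table 2 does not depend on this choice.

**Table 3.** π meson-octet baryon coupling constants.

| Model | $g_{\pi NN}$ | $g_{\pi\Sigma\Sigma}$ | $g_{\pi\Xi\Xi}$ | $g_{\pi\Sigma\Lambda}$ |
|---|---|---|---|---|
| **Set I** | 14.2 | 13.1 | −4.0 | 11.5 |
| **Set II** | 12.9 | 11.8 | −3.5 | 10.3 |
| Hard wall, Yukawa vertex [8] | 2.94 | 3.48 | 2.48 | – |
| Hard wall, two flavors [4] | 3.3–7.3 | – | – | – |
| Hard wall, two flavors, best fit of [6] | 6.1 | – | – | – |
| Last row of Table 2, through Eq. (19) | 13.0 | 11.5(2) | −3.86(7) | 10.4(3) |

If the entries of Ref. [8] are instead read as $g/\sqrt{4\pi}$, they become 10.4, 12.3 and 8.8. The $\Xi$ coupling then still has the wrong sign and more than twice the reference magnitude.

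In Set I the four couplings exceed the reference magnitudes by 9%, 14%, 4% and 11%. The three ratios of hyperon to nucleon couplings agree with the reference ratios within 5%. In Set II the three hyperon couplings deviate by 3%, 10% and 1%.

For the $SU(3)_f$-symmetric values of Ref. [13], the largest deviations are 21% in the couplings and 35% in the ratios. That calculation does not use magnetic moments as input, and we have not compared with its symmetry-breaking corrections.

Eqs. (22), (24) and (28) are exact tree-level consequences of the stated action, but the numerical agreement is model dependent in three ways:

- **Magnetic input.** We prefer the eight-moment fit because it keeps the bulk action symmetric and uses all the data. It is also the prescription that agrees best overall. The third and fourth rows of Table 2 show two alternatives, and their spread is a better measure of the uncertainty than the deviations just quoted.
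- **Background.** Rough estimates with the condensate or the strange quark mass moved into the bulk give shifts of similar or larger size. We have not fitted those backgrounds, and the wall model is not meant to describe excited hyperons.
- **Truncation.** Meson loops and further bulk operators are omitted.

All three treatments of the magnetic data give $g_A>1$, a negative $\pi\Xi\Xi$ coupling and a $\pi\Sigma\Lambda$ coupling comparable to $g_{\pi NN}$. By Eq. (22), the minimal hard-wall model can produce none of these.
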